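\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PL}{\mathrm{PL}_+}

\title{Exceptional minimal sets of piecewise linear groups\\ have finitely many orbits of gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study finitely generated groups of piecewise linear homeomorphisms of the circle. We prove that, if such a group has an exceptional minimal set, then the complementary intervals fall into finitely many orbits. This answers Hector's finiteness question in the piecewise linear category. The same argument shows that Lebesgue measure has finitely many ergodic components on the minimal set, and that an exceptional minimal set of a transversely piecewise linear foliation of a closed manifold contains finitely many semiproper leaves.
\end{abstract}

\tableofcontents

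\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a classical theorem of Ahlfors [Ahl64], the components of the discontinuity domain of a finitely generated Kleinian group fall into finitely many orbits. There is a natural analogue of this statement in dimension one. A group acting on the circle without finite orbits has a unique minimal set $\Lambda$, which is either the whole circle or a Cantor set. In the second case, $\Lambda$ is called \textit{exceptional}, and the components of its complement are its \textit{gaps}. Hector asked whether a finitely generated group must have finitely many orbits of gaps. Two companion questions, due to Ghys and Sullivan, ask whether exceptional minimal sets have zero Lebesgue measure and whether minimal actions are ergodic. We refer to [DKN09, Nav18] for their history.

Some regularity is needed, since blowing up infinitely many orbits of an irrational rotation gives a cyclic group of homeomorphisms with infinitely many orbits of gaps. The questions are usually stated in class $C^2$, and Hector's question is known to have a positive answer in the following two cases:

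\medskip \noindent
\textbf{Theorem:} [CC88] \textit{A Markov exceptional minimal set of a codimension one $C^2$ foliation of a closed manifold contains finitely many semiproper leaves.}

\medskip \noindent
\textbf{Theorem:} [DKN18] \textit{An exceptional minimal set of a finitely generated group of real-analytic circle diffeomorphisms has zero measure and finitely many orbits of gaps.}

\medskip \noindent
See also [DKN09] for $C^2$ groups satisfying an expansion condition, and [IM90] for transversely projective foliations.

Here we are interested in the group $\PL(S^1)$ of orientation-preserving piecewise linear homeomorphisms, with arbitrary real slopes and breakpoints. This is a classical source of exceptional minimal sets, and Dippolito [Dip78] conjectured that the dynamics on every exceptional minimal set of class $C^2$ admits a model with locally constant derivatives. The two theorems above do not apply to it. Their proofs rely on control of distortion, whereas a long composition of piecewise linear maps may pass through the breakpoints arbitrarily many times, at arbitrarily small scales. As far as we know, Hector's question had not been answered for these groups.

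We answer it without any Markov, expansion or arithmetic assumption, and with an explicit bound.

\medskip \noindent
\textbf{Main Theorem:} \textit{Let $G \leq \PL(S^1)$ be generated by finitely many elements having $N \geq 1$ breakpoints in total. Suppose that $G$ has no finite orbit, and let $\Lambda$ be its minimal set. If $k$ is the number of orbits of gaps of $\Lambda$, and $e$ the number of ergodic components of Lebesgue measure on $\Lambda$, then $k+e \leq N$.}

\medskip \noindent
The bound is optimal up to a factor of two (Example 6.1). Together with a study of the stabilizers of gaps, it gives the following analogue of Ahlfors' theorem:

\medskip \noindent
\textbf{Corollary:} \textit{An exceptional minimal set of a finitely generated subgroup of $\PL(S^1)$ has finitely many orbits of gaps, and the stabilizer of each gap induces a finitely generated group on it.}

\medskip \noindent
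We also prove the version of this finiteness statement for foliations (Theorem 5.2).

Our answer to the questions of Ghys and Sullivan is only partial. In the notation above, they ask whether $e=0$ when $\Lambda$ is exceptional and $e=1$ when $\Lambda=S^1$. In general, we only obtain that $e$ is finite, so that the action on $\Lambda$ is conservative. We obtain the conjectured values under an additional assumption on the breakpoints (Proposition 4.4), and we do not know whether this assumption can be removed.

\medskip \noindent
The paper is organized as follows. Section 1 collects the definitions. In Section 2, we describe how the primitive of an invariant function behaves under a piecewise linear map, and in Section 3 we study stabilizers of gaps. The main theorem and its consequences are proved in Section 4. Section 5 deals with foliations, and Section 6 contains examples.

\medskip
Let us outline the proof. If $k+e>N$, we find a non-zero invariant function $f$, constant on each gap, whose integrals over $N$ prescribed arcs vanish. Let $F$ be a primitive of $f$. On an arc where a generator $s$ is affine with slope $\lambda$, the function $F \circ s - \lambda F$ is constant, and the $N$ arcs can be chosen so that all these constants are zero. The zero set of $F$ is then closed, non-empty and invariant, so it contains $\Lambda$. This forces $f=0$.

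Counting parameters in this way is an old idea. It is how one bounds the number of ergodic measures of a minimal interval exchange [Ose66, Kea75]. Moreover, $F$ can be viewed as an infinitesimal deformation of the action, which makes the argument a real counterpart of those of Ahlfors [Ahl64] and Sullivan [Sul85]. What we observe is that each orbit of gaps provides a deformation which does not change the slopes.

\section{Preliminaries}

\noindent
\textbf{1.1. Piecewise linear homeomorphisms.} We write $S^1=\mathbb{R}/\mathbb{Z}$, and $|A|$ for the Lebesgue measure of $A$. If $x,y \in S^1$, then $[x,y]$ is the positively oriented arc from $x$ to $y$, reduced to a point if $x=y$.

An orientation-preserving homeomorphism $g$ belongs to $\PL(S^1)$ if the circle is a finite union of closed arcs on each of which $g$ is affine. A \textit{breakpoint} of $g$ is a point at which its left and right slopes differ. An element without breakpoints is a rotation, and any other element has at least two breakpoints. Elements of $\PL(S^1)$ send null sets to null sets.

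\medskip \noindent
\textbf{1.2. Minimal sets.} We will use the following classical statement.

\medskip \noindent
\textbf{Theorem 1.2.1:} [Nav11, \S 2.1] \textit{Let $G$ be a group of orientation-preserving homeomorphisms of $S^1$ without finite orbits. There is a non-empty closed invariant set $\Lambda$ which is contained in every non-empty closed invariant set. It is either $S^1$ or a Cantor set.}

\medskip \noindent
We call $\Lambda$ the \textit{minimal set} of $G$. It has no isolated point, and it is contained in the closure of every orbit. If $\Lambda=S^1$, there are no gaps.

\medskip \noindent
\textbf{1.3. Invariant functions.} Let $G \leq \PL(S^1)$ be a countable group without finite orbits. Let $k(G)$ be the number of orbits of gaps of its minimal set $\Lambda$. Let $e(G)$ be the supremum of the integers $n \geq 0$ such that $\Lambda$ contains $n$ pairwise disjoint invariant measurable sets of positive measure. A priori, both numbers may be infinite.

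If $e(G)$ is finite, a family realizing the supremum covers $\Lambda$ up to a null set, and $G$ acts ergodically on each of its members. So $e(G)$ is the number of \textit{ergodic components}. In particular, $e(G)=0$ if and only if $|\Lambda|=0$.

A real function $f \in L^1(S^1)$ is \textit{invariant} if $f \circ g=f$ almost everywhere, for every $g \in G$. We denote by $\mathcal{I}(G)$ the vector space of the invariant functions which are almost everywhere constant on each gap.

\medskip \noindent
\textbf{Lemma 1.3.1:} \textit{We have $k(G)+e(G) \leq \dim \mathcal{I}(G)$.}

\medskip \noindent
\textbf{Proof.} The space $\mathcal{I}(G)$ contains the characteristic function of the union of any orbit of gaps, and that of any invariant measurable subset of $\Lambda$. Characteristic functions of pairwise disjoint sets of positive measure are linearly independent. $\square$

\medskip \noindent
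\textbf{1.4. Foliations.} A codimension one foliation is \textit{transversely piecewise linear} if it is given by a foliated atlas whose transverse changes of coordinates are, locally, piecewise linear homeomorphisms with finitely many breakpoints. We do not require them to preserve the orientation. A \textit{minimal set} is a non-empty closed union of leaves in which every leaf is dense. It is \textit{exceptional} if it is transversely a Cantor set. In this case, one of its leaves is \textit{semiproper} if it passes through an endpoint of a complementary interval of such a transverse Cantor set.

\section{Primitives of invariant functions}

\noindent
Throughout this section, we fix $g \in \PL(S^1)$ and a function $f \in L^1(S^1)$ such that $f \circ g=f$ almost everywhere and $\int_{S^1} f=0$. A \textit{primitive} of $f$ is a function $F : S^1 \to \mathbb{R}$ satisfying
\[ F(y)-F(x)= \int_{[x,y]} f \qquad \text{for all } x,y \in S^1. \]
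Primitives exist because $f$ has zero integral. They are continuous, and $F'=f$ almost everywhere. We fix one of them.

\medskip \noindent
\textbf{Lemma 2.1:} \textit{If $g$ is affine with slope $\lambda$ on a closed arc $I$, then $F \circ g - \lambda F$ is constant on $I$.}

\medskip \noindent
\textbf{Proof.} If $[x,y] \subset I$, a change of variables gives
\[ F(gy)-F(gx) = \int_{[gx,gy]} f = \lambda \int_{[x,y]} f \circ g = \lambda \int_{[x,y]} f = \lambda \left( F(y)-F(x) \right). \quad \square \]

\medskip \noindent
\textbf{Definition 2.2:} The primitive $F$ is \textit{$g$-equivariant} if $F(gx)=g'_+(x)F(x)$ for every $x \in S^1$, where $g'_+(x)$ is the right slope of $g$ at $x$.

\medskip \noindent
Since slopes are non-zero, the zero set $Z$ of a $g$-equivariant primitive satisfies $gZ=Z$. The next proposition shows that equivariance follows from as many linear conditions as $g$ has breakpoints.

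\medskip \noindent
\textbf{Proposition 2.3:} \textit{If $g$ is a rotation, then $F$ is $g$-equivariant. Otherwise, let $b_1, \ldots, b_n$ be the breakpoints of $g$, in cyclic order. If $F$ vanishes at the points}
\[ b_1, \ \ldots, \ b_{n-1}, \ g(b_1), \]
\textit{then $F$ is $g$-equivariant.}

\medskip \noindent
\textbf{Proof.} If $g$ is a rotation, $F \circ g-F$ is constant on the circle by Lemma 2.1. Its integral is zero, so it vanishes.

\medskip \noindent
Suppose that $g$ is not a rotation, so that $n \geq 2$, and set $b_{n+1}=b_1$. For $1 \leq i \leq n$, let $\lambda_i$ be the slope of $g$ on $[b_i,b_{i+1}]$, and let $c_i$ be the constant value of $F \circ g - \lambda_i F$ on this arc.

\medskip \noindent
The point $b_1$ belongs to the first and to the last arc. Since $F(b_1)=F(gb_1)=0$, we get $c_1=c_n=0$. If $2 \leq i \leq n-1$, the point $b_i$ belongs to the arcs of indices $i-1$ and $i$. Since $F(b_i)=0$, we get
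\[ c_{i-1}=F(gb_i)=c_i. \]
Hence all the $c_i$ are zero, and $F$ is $g$-equivariant. $\square$

\section{Stabilizers of gaps}

\noindent
In this section and the next one, $G \leq \PL(S^1)$ is a group without finite orbits, generated by a finite set $S$. We denote by $\Lambda$ its minimal set, and by $N$ the sum, over $s \in S$, of the numbers of breakpoints of $s$.

\medskip \noindent
\textbf{Proposition 3.1:} \textit{Let $J$ be a gap of $\Lambda$. The group $G_J= \{ g|_J \mid g \in G, \ gJ=J \}$ is generated by at most $N$ elements.}

\medskip \noindent
\textbf{Proof.} For each gap $I$ in the orbit of $J$, let $\alpha_I : J \to I$ be the orientation-preserving affine bijection. In particular, $\alpha_J$ is the identity. For $g \in G$, set
\[ c(g,I)= \alpha_{gI}^{-1} \circ g \circ \alpha_I. \]
This is a homeomorphism of $J$, and $c(gh,I)=c(g,hI) \circ c(h,I)$. If $I$ contains no breakpoint of $g$, then $c(g,I)$ is affine, so it is the identity.

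\medskip \noindent
Let $\Gamma$ be the Schreier graph of the orbit of $J$. Its vertices are the translates of $J$, and each pair $(s,I)$ with $s \in S$ defines an edge from $I$ to $sI$. We label this edge by $c(s,I)$. Composing labels along loops, with the inverse label when an edge is crossed backwards, defines a homomorphism on $\pi_1(\Gamma,J)$, provided that loops are composed from right to left. Loops at $J$ correspond to words in $S^{\pm 1}$ representing elements which stabilize $J$, so the image of this homomorphism is $G_J$.

\medskip \noindent
Distinct gaps are disjoint, so the set $E$ of edges with a non-trivial label has at most $N$ elements. Let $\overline{\Gamma}$ be obtained from $\Gamma$ by collapsing to a point each component of the subgraph made of all the vertices and of the edges not in $E$. It is a connected graph with edge set $E$. The collapsed subgraphs are connected, so $\pi_1(\Gamma) \to \pi_1(\overline{\Gamma})$ is onto. Their labels are trivial, so our homomorphism factors through $\pi_1(\overline{\Gamma})$. Therefore, $G_J$ is a quotient of a free group of rank at most $N$. $\square$

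\section{Main theorem}

\noindent
We keep the notation of the previous section, and we assume that $N \geq 1$. This only excludes dense groups of rotations, which are minimal and ergodic.

\medskip \noindent
\textbf{Theorem 4.1:} \textit{We have $k(G)+e(G) \leq N$.}

\medskip \noindent
In view of Lemma 1.3.1, it is enough to prove the following statement.

\medskip \noindent
\textbf{Lemma 4.2:} \textit{The space $\mathcal{I}(G)$ has dimension at most $N$.}

\medskip \noindent
\textbf{Proof.} To each $s \in S$ with $n \geq 2$ breakpoints, Proposition 2.3 associates a list of $n$ points. Concatenating these lists, we obtain points $z_1, \ldots, z_N$, not necessarily distinct. Define a linear map $\Phi : \mathcal{I}(G) \to \mathbb{R}^N$ by
\[ \Phi(f)= \left( \int_{S^1} f, \ \int_{[z_1,z_2]} f, \ \ldots, \ \int_{[z_1,z_N]} f \right). \]
We claim that $\Phi$ is injective.

\medskip \noindent
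Let $f \in \ker \Phi$. Since $f$ has zero integral, it has a primitive $F$ with $F(z_1)=0$. The other coordinates of $\Phi(f)$ are $F(z_2), \ldots, F(z_N)$, so $F$ vanishes at all the $z_i$. By Proposition 2.3, $F$ is $s$-equivariant for every $s \in S$. Thus, the zero set of $F$ is $G$-invariant. It is also closed and non-empty, so Theorem 1.2.1 implies that
\[ F=0 \quad \text{on } \Lambda. \]

\noindent
Let $J$ be a gap. Its endpoints belong to $\Lambda$, so $\int_J f=0$. As $f$ is almost everywhere constant on $J$, it vanishes almost everywhere on $J$.

\medskip \noindent
Now let $x \in \Lambda$ be a point where $F$ is differentiable with $F'(x)=f(x)$. This excludes only a null set. Because $\Lambda$ has no isolated point, $x$ is a limit of other zeros of $F$, hence $f(x)=F'(x)=0$.

\medskip \noindent
We have proved that $f=0$ almost everywhere on the circle. So $\Phi$ is injective. $\square$

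\medskip \noindent
\textbf{Proof of Theorem 4.1.} Lemmas 1.3.1 and 4.2 give $k(G)+e(G) \leq \dim \mathcal{I}(G) \leq N$. $\square$

\medskip \noindent
\textbf{Corollary 4.3:} \textit{The set $\Lambda$ has at most $N$ orbits of gaps, and the stabilizer of each gap induces on it a group generated by at most $N$ elements. Moreover, the action on $\Lambda$ is conservative: a measurable subset of $\Lambda$ which meets each orbit in at most one point has measure zero.}

\medskip \noindent
\textbf{Proof.} The first sentence follows from Theorem 4.1 and Proposition 3.1. Suppose that $W \subset \Lambda$ has positive measure and meets each orbit at most once. Cut $W$ into $N+1$ disjoint measurable sets of positive measure. Their saturations under $G$ are measurable, invariant and pairwise disjoint, so $e(G)>N$. This contradicts Theorem 4.1. $\square$

\medskip \noindent
We end this section with a case where $e(G)$ can be computed exactly. Say that a side (left or right) of a point $x$ is \textit{tame} if one of the following holds:
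\begin{itemize}
\item $\Lambda$ does not accumulate at $x$ from this side;
\item some element of $G$ fixes $x$ and has slope different from $1$ on this side.
\end{itemize}
A point is \textit{tame} if both of its sides are. By the chain rule, the set of tame points is $G$-invariant.

\medskip \noindent
\textbf{Proposition 4.4:} \textit{Suppose that the breakpoints of the elements of $S$ are tame. If $\Lambda$ is exceptional, then $|\Lambda|=0$. If $\Lambda=S^1$, then the action is ergodic.}

\medskip \noindent
\textbf{Proof.} If the conclusion fails, there is an invariant measurable set $A \subset \Lambda$ with $0<|A|<1$. For a non-degenerate arc $I$, set
\[ \rho(I)= |I \setminus A| \, / \, |I|. \]
We have $\rho(I)>0$. Indeed, if $\Lambda$ is exceptional then $I$ contains a subarc of a gap. If $\Lambda=S^1$, finitely many translates of $I$ cover the circle, so that $\rho(I)=0$ would imply $|A|=1$.

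\medskip \noindent
Let $B$ be the set of breakpoints of the elements of $S \cup S^{-1}$. It is finite and non-empty, and its points are tame. For $b \in B$, the function $t \mapsto \frac{1}{t} \int_b^{b+t} (1-\mathbf{1}_A)$ is continuous and positive on $(0,1]$. Since the right side of $b$ is tame, near $0$ this function is either equal to $1$ or invariant under $t \mapsto \lambda t$ for some $0<\lambda<1$. In both cases, it is bounded away from zero. The same holds on the left of $b$. Cutting arcs at points of $B$, we deduce that there exists $0<\eta \leq 1$ such that $\rho(I) \geq \eta$ whenever $I$ meets $B$.

\medskip \noindent
By Lebesgue's density theorem, there is an open arc $I$ with $\rho(I)<\eta$. It does not meet $B$, so each $s \in S \cup S^{-1}$ is affine on $I$, and $\rho(sI)=\rho(I)$. By induction on word length, every translate of $I$ satisfies $\rho<\eta$, and so is disjoint from $B$. On the other hand, $I$ meets $A \subset \Lambda$, and $\Lambda$ is contained in the closure of the orbit of any point of $B$. So some translate of $I$ meets $B$, a contradiction. $\square$

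\section{Transversely piecewise linear foliations}

\noindent
The previous argument does not require the maps to be defined everywhere. Let $T$ be a finite disjoint union of compact intervals, and $K$ a Cantor set contained in the interior of $T$. Let $\varphi_i : A_i \to B_i$, for $1 \leq i \leq m$, be piecewise linear homeomorphisms, increasing or decreasing, between non-degenerate compact subintervals of $T$. We assume that the endpoints of $A_i$ and $B_i$ are not in $K$, and that $\varphi_i(A_i \cap K)=B_i \cap K$. The \textit{orbits} are the classes of the equivalence relation generated by $x \sim \varphi_i(x)$. A \textit{border point} is a point of $K$ which is an endpoint of a component of $T \setminus K$.

\medskip \noindent
\textbf{Proposition 5.1:} \textit{If the orbit of every point of $K$ is dense in $K$, then there are finitely many orbits of border points.}

\medskip \noindent
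\textbf{Proof.} Let $\Sigma$ be the finite set made of the endpoints of the components of $T$, the endpoints of the $A_i$ and $B_i$, and the breakpoints of the $\varphi_i^{\pm 1}$. A component of $T \setminus K$ is \textit{special} if it meets $\Sigma$. A non-special component is an open interval with both endpoints in $K$, and it is contained in any $A_i$ or $B_i$ that it meets.

\medskip \noindent
If a component $J$ has both endpoints in $K$ and is contained in $A_i$, then $\varphi_i(J)$ is also a component. Consider the equivalence relation on components generated by these pairs $(J,\varphi_i(J))$. The border points coming from one class belong to at most two orbits, so it suffices to show that there are finitely many classes. Only finitely many classes contain a special component. We call the other classes \textit{regular}, and we claim that there are at most $\# \Sigma$ of them.

\medskip \noindent
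Let $U$ be the union of the components in a regular class. If one of these components meets $A_i$, it is contained in $A_i$, and its image under $\varphi_i$ belongs to the same class. The same holds for $B_i$ and $\varphi_i^{-1}$. Hence $\mathbf{1}_U \circ \varphi_i= \mathbf{1}_U$ on $A_i$.

\medskip \noindent
Suppose that there are more than $\# \Sigma$ regular classes. Since $T \setminus \Sigma$ has fewer than $\# \Sigma$ components, some non-trivial finite linear combination $f$ of the functions $\mathbf{1}_U$ has zero integral on each of them. So $f$ has a continuous primitive $F : T \to \mathbb{R}$ vanishing on $\Sigma$.

\medskip \noindent
Let $[a,a']$ be a maximal interval on which $\varphi_i$ is affine, with slope $\lambda \neq 0$. The change of variables of Lemma 2.1, which is valid for both signs of $\lambda$, shows that $F \circ \varphi_i - \lambda F$ is constant on $[a,a']$. Both $a$ and $\varphi_i(a)$ belong to $\Sigma$, so this constant is zero. Consequently, the closed set $Z= \{ x \in K \mid F(x)=0 \}$ is a union of orbits.

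\medskip \noindent
Moreover, $Z$ is not empty. Indeed, let $[t,t']$ be a component of $T$ meeting $K$, and let $x$ be the leftmost point of $K$ in it. The component $[t,x)$ is special, so $f$ vanishes on it, and $F(x)=F(t)=0$. Since orbits are dense, we conclude that $Z=K$. Thus, $f$ has zero integral on each component of a regular class, and all its coefficients are zero. This contradiction proves our claim. $\square$

\medskip \noindent
\textbf{Theorem 5.2:} \textit{An exceptional minimal set of a transversely piecewise linear codimension one foliation of a closed manifold contains finitely many semiproper leaves.}

\medskip \noindent
\textbf{Proof.} Let $\mathcal{M}$ be such a minimal set. As it is transversely totally disconnected, each of its points lies in the interior of a compact box $D \times I$, contained in a foliated chart, where $D$ is a closed disc and where the two plaques $D \times \partial I$ are disjoint from $\mathcal{M}$. Cover $\mathcal{M}$ by the interiors of finitely many such boxes $Q_j=D_j \times I_j$. Let $T$ be the disjoint union of the $I_j$, let $\pi_j : Q_j \to I_j$ be the projections, and let $K \subset T$ correspond to the plaques contained in $\mathcal{M}$. Then $K$ is a Cantor set in the interior of $T$.

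\medskip \noindent
Let $p \in \mathcal{M} \cap Q_j \cap Q_l$. The change of coordinates near $p$ gives a piecewise linear homeomorphism $\varphi$ from a compact interval around $\pi_j(p)$ in $I_j$ onto a compact interval around $\pi_l(p)$ in $I_l$. It sends each point to a point of the same leaf, and $\pi_l= \varphi \circ \pi_j$ on a neighborhood of $p$ in $Q_j \cap Q_l$. Shrinking these intervals, we may assume that their endpoints are not in $K$. By compactness, finitely many of the corresponding neighborhoods cover each set $\mathcal{M} \cap Q_j \cap Q_l$. We obtain finitely many maps $\varphi_1, \ldots, \varphi_m$ as in the beginning of this section.

\medskip \noindent
Two plaques of a leaf of $\mathcal{M}$ are joined by a finite chain of successively intersecting plaques. Therefore, the orbits in $K$ are exactly the traces of the leaves of $\mathcal{M}$. They are dense in $K$ by minimality, and semiproper leaves correspond to orbits of border points. We conclude by Proposition 5.1. $\square$

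\section{Some examples}

\noindent
The following examples show to what extent our statements are optimal.

\medskip \noindent
\textbf{Example 6.1:} Let $n \geq 2$, and let $D_1^-,D_1^+, \ldots, D_n^-,D_n^+$ be pairwise disjoint non-degenerate closed arcs, in this cyclic order. Let $s_i \in \PL(S^1)$ send $D_i^-$ affinely onto the closure of $S^1 \setminus D_i^+$, and the closure of $S^1 \setminus D_i^-$ affinely onto $D_i^+$. Each $s_i$ has two breakpoints, so $N=2n$. We claim that $G= \langle s_1, \ldots, s_n \rangle$ has at least $N/2$ orbits of gaps.

\medskip \noindent
The element $s_i$ has exactly two periodic points, namely a repelling fixed point in $D_i^-$ and an attracting fixed point in $D_i^+$. So $G$ has no finite orbit, and these points belong to its minimal set $\Lambda$. Let $O$ be the interior of the complement of the union of the arcs $D_i^{\pm}$. By the ping-pong argument, the $s_i$ generate $G$ freely, and the translates of $O$ by distinct elements are disjoint. A point of $\Lambda \cap O$ would be isolated in its orbit, which is impossible. Hence $\Lambda$ is exceptional.

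\medskip \noindent
Let $E_i \subset O$ be the open arc between $D_i^-$ and $D_i^+$, and let $J_i$ be the open arc containing $E_i$ and bounded by the fixed points of $s_i$. Since $s_i$ sends the left endpoint of $E_i$ to its right endpoint, the arcs $s_i^m E_i$, $m \in \mathbb{Z}$, cover $J_i$ up to a discrete set. As $\Lambda$ has no isolated point, $J_i$ is a gap. An element stabilizing $J_i$ sends $E_i$ to an arc meeting some $s_i^mE_i$, so the stabilizer of $J_i$ is $\langle s_i \rangle$. These subgroups are pairwise non-conjugate, so $J_1, \ldots, J_n$ belong to distinct orbits.

\medskip \noindent
\textbf{Example 6.2:} Carry out the same construction with an infinite sequence of arcs $D_1^-,D_1^+,D_2^-, \ldots$ converging monotonically to a point outside $D_1^-$. The argument above produces a countable subgroup of $\PL(S^1)$ with infinitely many orbits of gaps. So finite generation cannot be omitted from our main theorem.

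\medskip \noindent
\textbf{Example 6.3:} Add to the group of Example 6.1 a finitely generated group $H$ of piecewise linear homeomorphisms supported in $E_1$. The minimal set does not change, since $H$ fixes it pointwise, and the group induced on $J_1$ by its stabilizer now contains $H$. Thus, every finitely generated group of increasing piecewise linear homeomorphisms of an interval, for instance Thompson's group $F$, embeds into a group $G_J$ as in Proposition 3.1.

\section*{References}
\addcontentsline{toc}{section}{References}

\begin{itemize}
\item[{[Ahl64]}] L. Ahlfors, \textit{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964), 413--429.
\item[{[CC88]}] J. Cantwell and L. Conlon, \textit{Foliations and subshifts}, T\^ohoku Math. J. 40 (1988), 165--187.
\item[{[Dip78]}] P. Dippolito, \textit{Codimension one foliations of closed manifolds}, Ann. of Math. 107 (1978), 403--453.
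\item[{[DKN09]}] B. Deroin, V. Kleptsyn and A. Navas, \textit{On the question of ergodicity for minimal group actions on the circle}, Mosc. Math. J. 9 (2009), 263--303.
\item[{[DKN18]}] B. Deroin, V. Kleptsyn and A. Navas, \textit{On the ergodic theory of free group actions by real-analytic circle diffeomorphisms}, Invent. Math. 212 (2018), 731--779.
\item[{[IM90]}] T. Inaba and S. Matsumoto, \textit{Resilient leaves in transversely projective foliations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 37 (1990), 89--101.
\item[{[Kea75]}] M. Keane, \textit{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.
\item[{[Nav11]}] A. Navas, \textit{Groups of circle diffeomorphisms}, Chicago Lectures in Mathematics, University of Chicago Press (2011).
\item[{[Nav18]}] A. Navas, \textit{Group actions on 1-manifolds: a list of very concrete open questions}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro (2018).
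\item[{[Ose66]}] V. Oseledets, \textit{The spectrum of ergodic automorphisms}, Dokl. Akad. Nauk SSSR 168 (1966), 1009--1011.
\item[{[Sul85]}] D. Sullivan, \textit{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. 122 (1985), 401--418.
\end{itemize}

\end{document}
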